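\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ds}{\mathfrak{s}}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[The Number of Terms of Cyclotomic Polynomials]{On the Number of Terms of Ternary and Higher Order Cyclotomic Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\theta(n)$ be the number of nonzero coefficients of the cyclotomic polynomial $\Phi_n$. We determine how sparse a ternary cyclotomic polynomial can be: for all odd primes $p<q<r$ we have $\theta(pqr)>\frac23pr$, and the constant $\frac23$ is best possible. In particular $\theta(n)>n^{1/2}$ for ternary $n$, which improves Bzd\c{e}ga's bound $n^{1/3}$. For $p\ge23$, the polynomials with fewer than $\frac34pr$ terms are exactly those with $r\equiv\pm1\pmod{pq}$. We also prove $\theta(n)\gg n^{1/2}$ for all odd squarefree $n$ with at most six prime factors, and for any fixed number of prime factors if the largest is at least $n^{1/3}$.
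\end{abstract}

\maketitle

\section{Introduction}

For $n>1$, the $n$th cyclotomic polynomial is
\begin{equation}\label{prod}
\Phi_n(x)=\prod_{d\mid n}(1-x^d)^{\mu(n/d)},
\end{equation}
where $\mu$ is the M\"obius function. We write $\theta(n)$ for the number of its nonzero coefficients, or terms, and ask how small $\theta(n)$ can be. The question goes back at least to Lenstra \cite{Le}, and its history is surveyed in \cite{Sa}. We have $\Phi_{pn}(x)=\Phi_n(x^p)$ for $p\mid n$ and $\Phi_{2n}(x)=\Phi_n(-x)$ for odd $n>1$. We may therefore assume throughout that $n$ is odd and squarefree. The number $k$ of its prime factors is called the order of $n$ and of $\Phi_n$, and $P(n)$ denotes the largest of them.

Trivially $\theta(p)=p$. For $k=2$, an exact formula of Carlitz \cite{Ca} implies $\theta(n)>n^{1/2}$. Lenstra \cite{Le} found infinitely many binary $n$ with $\theta(n)<n^{8/13+\ep}$, Bzd\c{e}ga \cite{Bz1} lowered the exponent to $1/2+\ep$, and Fouvry \cite{Fo} estimated the number of such $n$. So $1/2$ is the correct exponent in order two, and this suggests the following form of the question.

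\begin{problem}\label{Prob}
Does the bound $\theta(n)\gg n^{1/2}$ hold in orders $k\ge3$?
\end{problem}

The results for $k\ge3$ that we have found in the literature are these.
\begin{itemize}
\item The elementary bound $\theta(n)\ge P(n)$ gives $\theta(n)\ge n^{1/k}$. It is contained in Lemma~\ref{Lsec} below, and also follows from the gap bound in \cite{Zh}.
\item Bzd\c{e}ga \cite{Bz2}: $\theta(n)>n^{1/3}$ for ternary $n$, that is, for $k=3$.
\item Al-Kateeb, Hong and Lee \cite{AHL}: an exact formula for $\theta(pqr)$ when both $q\equiv\pm1\pmod p$ and $r\equiv\pm1\pmod{pq}$.
\end{itemize}
Bzd\c{e}ga's bound comes from counting the jumps in the sequence of coefficients. He also showed, under Schinzel's Hypothesis H, that there can be as few as $n^{1/3+\ep}$ jumps, so one cannot expect a larger exponent from that approach.

We settle the ternary case, with a sharp constant.

\begin{theorem}\label{Tmain}
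For all odd primes $p<q<r$,
\[
\theta(pqr)>\tfrac23\,pr>(pqr)^{1/2}.
\]
The constant $\frac23$ cannot be replaced by a larger one.
\end{theorem}

In higher orders our answer is partial. We answer Problem~\ref{Prob} affirmatively for $k=4,5,6$, and for each fixed $k$ in the range $P(n)\ge n^{1/3}$. We have not been able to treat $k\ge7$ outside this range, and our constants depend on $k$.

\section{Background and Results}

Write $\|i\|_N$ for the distance from an integer $i$ to the nearest multiple of $N$. For odd primes $p<q<r$, our analysis of $\theta(pqr)$ depends on the size of
\[
s=\|r\|_{pq}.
\]
This parameter is familiar from work on the size of the coefficients. Kaplan \cite{Ka} proved that all coefficients of $\Phi_{pqr}$ lie in $\{-1,0,1\}$ when $s=1$, and Bachman and Moree \cite{BM} studied other small values of $s$. Note that $s$ is prime to $pq$. We need the Dedekind sum
\[
\ds(q,p)=\sum_{i=1}^{p-1}\Bigl(\frac ip-\frac12\Bigr)\Bigl(\Bigl\{\frac{iq}p\Bigr\}-\frac12\Bigr),
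\]
and we put
\begin{equation}\label{S}
S(p,q)=\tfrac23(p-1)(p+4)q-(p-1)(p+2)+4p\,\ds(q,p).
\end{equation}

\begin{theorem}\label{Ttern}
Let $p<q<r$ be odd primes and $s=\|r\|_{pq}$.
\begin{enumerate}[leftmargin=*, label=\emph{(\roman*)}]
\item If $s=1$, say $r=\kappa pq\pm1$, then $\theta(pqr)=\kappa S(p,q)\pm1$, with the same sign.
\item If $s>p$, then $\theta(pqr)\ge\frac14(3p+1)r$.
\item If $1<s<p$, then $\theta(pqr)\ge\max(p-1,3)\,r$.
\end{enumerate}
\end{theorem}

For $q\equiv\pm1\pmod p$, part (i) is the formula of \cite{AHL}.

\begin{example}
We have $\ds(5,3)=-1/18$ and $S(3,5)=36$. Hence $\theta(3\cdot5\cdot29)=71$ and $\theta(3\cdot5\cdot31)=73$. More generally, if $q>3$ and $r=6q+1$ are prime, then $\theta(3qr)\ll q\ll(3qr)^{1/2}$. So the exponent $1/2$ in Theorem~\ref{Tmain} is optimal if, as expected, there are infinitely many such pairs.
\end{example}

Theorem~\ref{Ttern} implies Theorem~\ref{Tmain}. It also shows that for large $p$ Kaplan's polynomials can be recognized by counting terms.

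\begin{corollary}\label{Ckap}
Let $23\le p<q<r$ be primes. Then $\theta(pqr)<\frac34pr$ if and only if $r\equiv\pm1\pmod{pq}$.
\end{corollary}

We have two results for arbitrary order. The first is useful when $n$ has a large prime factor.

\begin{theorem}\label{Tlarge}
If $n$ has order $k$, then
\[
\theta(n)\gg_k\min\bigl(P(n)^{3/2},\,n^{1/2}\bigr).
\]
In particular, $\theta(n)\gg_kn^{1/2}$ whenever $P(n)\ge n^{1/3}$.
\end{theorem}

The second result gives a condition under which the geometric series in \eqref{prod} cannot be cancelled too early by the numerator. For squarefree $N>1$ put
\[
\CN(N)=\{d\mid N:\mu(N/d)=1\},\qquad \CD(N)=\{d\mid N:\mu(N/d)=-1\}.
\]

\begin{definition}
A \emph{system} for $N$ is a list of pairs $(d_1,\lambda_1),\dots,(d_j,\lambda_j)$ with distinct $d_i\in\CD(N)$ and real $\lambda_i>0$. Its \emph{volume} is $\lambda_1\cdots\lambda_j$. It is \emph{$B$-free} if, for every $d\in\CN(N)$, the only integer solution of
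\begin{equation}\label{rel}
bd=c_1d_1+\dots+c_jd_j,\qquad 0\le b\le B,\quad |c_i|\le\lambda_i,
\end{equation}
is $b=c_1=\dots=c_j=0$.
\end{definition}

\begin{theorem}\label{Tfree}
For every $k$ there is a constant $B$ with the following property. If $n$ has order $k$ and some divisor $N>1$ of $n$ has a $B$-free system of volume $\Lambda$, then $\theta(n)\gg_k\Lambda$.
\end{theorem}

Together these two theorems cover the orders four, five and six.

\begin{corollary}\label{Csix}
There is an absolute constant $c>0$ such that $\theta(n)\ge cn^{1/2}$ for all $n$ of order at most six.
\end{corollary}

Theorem~\ref{Tmain} and the two corollaries are deduced in Section 3. After some lemmas in Section 4, we prove Theorem~\ref{Ttern} in Section 5 and Theorems~\ref{Tlarge} and \ref{Tfree} in Section 6.

\section{Proofs of Theorem~\ref{Tmain} and the Corollaries}

\subsection{Proof of Theorem~\ref{Tmain}}
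By the Cauchy--Schwarz inequality, $|\ds(q,p)|\le\ds(1,p)=(p-1)(p-2)/(12p)$. Thus \eqref{S} gives
\begin{equation}\label{Sb}
\tfrac23(p-1)\bigl((p+4)q-2p-2\bigr)\le S(p,q)\le\tfrac23(p-1)(p+4)(q-1).
\end{equation}
If $s>1$, parts (ii) and (iii) of Theorem~\ref{Ttern} give $\theta(pqr)>\frac34pr$. Let $s=1$. Since $q\ge p+2$,
\[
S(p,q)-\tfrac23p^2q\ge\tfrac23\bigl((3p-4)q-2p^2+2\bigr)\ge\tfrac23(p^2+2p-6)>\tfrac23p+1.
\]
Hence $\theta(pqr)\ge\kappa S(p,q)-1>\frac23p(\kappa pq+1)\ge\frac23pr$. The second inequality of the theorem holds because $4p>9$ and $r>q$.

For any $p<q$, Dirichlet's theorem supplies a prime $r\equiv1\pmod{pq}$. For this prime, \eqref{Sb} gives
\[
\frac{\theta(pqr)}{pr}\le\frac{2(p-1)(p+4)}{3p^2}+\frac1{pr},
\]
and the right side tends to $\frac23$ as $p\to\infty$.

\subsection{Proof of Corollary~\ref{Ckap}}
We have just seen that $\theta(pqr)>\frac34pr$ when $s>1$. For $p\ge23$ we have $8(p-1)(p+4)<9p^2$, so $S(p,q)<\frac34p^2(q-1)$ by \eqref{Sb}. If $s=1$, it follows that
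\[
\theta(pqr)\le\tfrac34p(\kappa pq-\kappa p)+1\le\tfrac34p(r+1-p)+1<\tfrac34pr.
\]

\subsection{Proof of Corollary~\ref{Csix}}
Take $B\ge1$ large enough for Theorem~\ref{Tfree} in all orders $k\le6$, and put $\delta=1/(10B)$ and $\ep=\delta^2$. Let $N$ be the product of the prime factors of $n$ that exceed $10B$. As $n\ll N$, it suffices to prove $\theta(n)\gg N^{1/2}$. We may assume $N>1$. Write $t=P(n)$ and $N=mt$. By Theorem~\ref{Tlarge} we may also assume that
\begin{equation}\label{small}
t^2\le\delta^3m.
\end{equation}
Then $N$ has at least four prime factors. In this proof we call them, in decreasing order, $t,s,r,q,p,u$, where the last one or two may be absent. None of them divides an integer $b$ with $1\le b\le B$. If there are four or five, then \eqref{small} implies
\begin{equation}\label{trs}
t\le\delta rs.
\end{equation}

\emph{Four primes.} Whenever \eqref{trs} holds, the system $(1,\ep r)$, $(rs,\ep t)$ for $rst$ is $B$-free. Indeed, \eqref{rel} reads
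\begin{equation}\label{relA}
bd=c_1+c_2rs,\qquad d\in\{r,s,t,rst\}.
\end{equation}
The right side is less than $rst$ in absolute value, so $b=0$ or $d\le t$. Hence $bd\le rs/10$, which forces $c_2=0$. Then $bd=c_1$ with $|c_1|<r$, so $b=c_1=0$. The volume is $\ep^2rt$, and $rt\ge N^{1/2}$ if $N=qrst$.

\emph{Five or six primes, with \eqref{trs}.} Consider the system
\[
\bigl(d_0,\ \ep\min(p,pqs/t)\bigr),\quad(pq,\ep r),\quad(pqrs,\ep t)
\]
for $pqrst$, where $d_0=1$ if $t\le\delta pq$ and $d_0=rt$ otherwise. Its volume is $\ep^3\min(prt,pqrs)$. This is at least $\ep^3N^{1/2}$, since $t\le rs$. To see that the system is $B$-free, suppose that
\[
bd=c_0d_0+c_1pq+c_2pqrs,
\]
where $d$ is a product of an odd number of the primes $p,q,r,s,t$. If $bd$ is divisible by $p$ or $q$, then so is $c_0$, and hence $c_0=0$. If $c_0=0$, then $pq\mid bd$, and division by $pq$ gives \eqref{relA}, so the solution is trivial. It remains to exclude solutions with $b\ge1$, $c_0\ne0$ and $d\in\{r,s,t,rst\}$.

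Suppose that $t\le\delta pq$. If $d\le t$, then $bd-c_0$ is a multiple of $pq$ strictly between $0$ and $pq$, which is impossible. If $d=rst$, then $bd\le pqrs/10$, so $c_2=0$. This gives $rst\le2\ep pqr$, which is false.

Suppose that $t>\delta pq$. If $d=rst$, then $r\mid c_1$, so $c_1=0$. Then $s\mid c_0$, contrary to $0<|c_0|<p$. If $d\le t$, then
\[
|c_2|pqrs\le rs/10+\ep pqrs+\ep pqr,
\]
so $c_2=0$. Therefore $rt\le Bt+\ep pqr\le rt/10+\delta rt$, which is false.

\emph{Six primes, without \eqref{trs}.} Now $m=upqrs$ and $\delta^2r^2s^2<t^2\le\delta^3m$. It follows that
\[
s<\delta up\quad\text{and}\quad u<m/t<upq/\delta.
\]
Consider the system $(t,\ep u)$, $(upt,\ep qrs/t)$, $(m,\ep t)$ for $N$. Its volume is $\ep^3m/p$. Both $p^2$ and $t$ are at most $m^{1/2}$, so $m/p\ge N^{1/2}$. Relation \eqref{rel} reads
\[
bd=tw+c_2m,\qquad w=c_0+c_1up,
\]
and here $|w|\le2\ep m/t<upq$.

If $t\nmid bd$, then $d$ is a proper divisor of $m$, so $bd\le m/10$. This forces $c_2=0$ and $t\mid bd$, a contradiction. Thus $t\mid bd$, whence $t\mid c_2$ and $c_2=0$. Suppose that $b\ge1$. Then $be=w$, where $e=d/t$ has an odd number of prime factors. Since $e<upq$, it is prime, and $be\le up/10$. So $be-c_0$ is a multiple of $up$ strictly between $0$ and $up$, which is impossible. Hence $b=w=0$, and $c_0=c_1=0$.

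In each case Theorem~\ref{Tfree} gives $\theta(n)\gg N^{1/2}$.

\section{Preliminaries}

We write $|F|$ for the number of terms of a polynomial $F$, and use the same notation for a residue class modulo $x^m-1$, represented by its member of degree less than $m$. We put $[h]_z=1+z+\dots+z^{h-1}$.

Our first lemma concerns the splitting of $\Phi_n$ according to the exponents modulo a prime factor of $n$. This splitting was studied systematically by Elder \cite{El}.

\begin{lemma}\label{Lsec}
Let $n=mP$ with $P$ prime and $m>1$, and write
\[
\Phi_n(x)=\sum_{0\le j<P}x^jF_j(x^P).
\]
Then $\deg F_j<\varphi(m)$, and for every primitive $m$th root of unity $\zeta$,
\[
\zeta^jF_j(\zeta^P)=\Phi_n(\zeta)/P\ne0\qquad(0\le j<P).
\]
In particular, $\theta(n)=\sum_j|F_j|\ge P$.
\end{lemma}

\begin{proof}
The degree bound follows from $\deg\Phi_n=\varphi(m)(P-1)$. The polynomial $\sum_j\zeta^jF_j(\zeta^P)z^j$ takes the value $\Phi_n(\omega\zeta)$ at each $P$th root of unity $z=\omega$. This value is zero exactly when $\omega\ne1$. So the polynomial equals $\Phi_n(\zeta)[P]_z/P$.
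\end{proof}

For $h=1$, the next lemma is Carlitz's formula \cite{Ca}, and the identity in its proof is due to Lenstra \cite{Le} and to Lam and Leung \cite{LL}. The extension of that identity to other $h$ appears in \cite{El}.

\begin{lemma}\label{Lbin}
Let $p<q$ be primes and $1\le h<p$. Write $h+pq=aq+bp$ with $0<a<p$ and $0<b<q$. Then $\bigl|[h]_x\Phi_{pq}(x)\bigr|=2ab-h$.
\end{lemma}

\begin{proof}
We have
\[
[h]_x\Phi_{pq}(x)=[a]_{x^q}[b]_{x^p}-x^h[p-a]_{x^q}[q-b]_{x^p},
\]
since each side becomes $(1-x^h)(1-x^{pq})$ when multiplied by $(1-x^p)(1-x^q)$. Modulo $pq$, the exponents on the right are the numbers $iq+jp$ with $(i,j)$ in $[0,a)\times[0,b)$ or in $[a,p)\times[b,q)$. They are distinct, and there are $ab+(p-a)(q-b)=2ab-h$ of them.
\end{proof}

The last lemma shows that $\Phi_m$ and its reciprocal cannot both be very sparse. For a power series $f$, let $|f|_X$ be the number of its terms of degree at most $X$.

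\begin{lemma}\label{Lrec}
For squarefree $m>1$ and $X\ge1$, we have $|\Phi_m|_X\cdot|1/\Phi_m|_X\ge\lfloor X\rfloor$.
\end{lemma}

\begin{proof}
Logarithmic differentiation of \eqref{prod} gives
\[
x\Phi_m'(x)\cdot\frac1{\Phi_m(x)}=-\sum_{j\ge1}x^j\sum_{e\mid\gcd(j,m)}\mu(m/e)\,e.
\]
The inner sum is $\pm\varphi(\gcd(j,m))$, which is never zero. So every $j\ge1$ is the sum of an exponent occurring in $\Phi_m$ and one occurring in $1/\Phi_m$.
\end{proof}

\section{Proof of Theorem~\ref{Ttern}}

\subsection{Preparation and Reductions}
Fix a primitive $pq$th root of unity $\zeta$. For $v$ prime to $pq$ put
\begin{equation}\label{U}
U_v=\frac{(1-\zeta^v)(1-\zeta^p)(1-\zeta^q)}{(1-\zeta)(1-\zeta^{pv})(1-\zeta^{qv})}.
\end{equation}
This depends only on $v$ modulo $pq$, and $U_{-v}=-\zeta^{(p+q-1)v}U_v$. By \eqref{prod} we have $\Phi_{pqr}(\zeta)=rU_r$. Thus Lemma~\ref{Lsec}, with $P=r$, gives
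\begin{equation}\label{F}
F_j(\zeta^r)=\zeta^{-j}U_r\qquad(0\le j<r).
\end{equation}
For $\alpha\in\Q(\zeta)$, let $\wt(\alpha)$ be the least value of $|V|$ over all $V\in\Q[x]/(x^{pq}-1)$ with $V(\zeta)=\alpha$. It is unchanged when $\alpha$ is multiplied by $\pm\zeta^i$. So \eqref{F} implies
\begin{equation}\label{wt}
\theta(pqr)\ge r\wt(U_s).
\end{equation}
When $s=1$ we count the terms of each $F_j$ exactly. When $s>1$ we bound $\wt(U_s)$.

\subsection{Case 1: $s=1$}
Write $\Phi=\Phi_{pq}$ and $\varphi=(p-1)(q-1)$. For $e$ modulo $pq$, let $R_e$ be the remainder of $x^e$ on division by $\Phi$.

\begin{lemma}\label{L1}
We have $\sum_{e\bmod pq}|R_e|=S(p,q)$.
\end{lemma}

\begin{proof}
For $0\le e<\varphi$ we have $|R_e|=1$. The other classes are $e=\varphi-1+h$ with $1\le h<p+q$. For these put $N_h=|R_e|$.

Let $h<p$. The polynomial $[h]_x\Phi$ is palindromic of degree $e$ and is congruent to $1$ modulo $x^h$. So $x^e$ is its only term of degree at least $\varphi$, and $R_e=x^e-[h]_x\Phi$. By Lemma~\ref{Lbin}, $N_h=2ab-h-1$, where $a$ and $b$ depend on $h$ as in that lemma.

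Let $p\le h\le q$. Then $x^e$ is the only term of degree at least $\varphi$ in $x^{h-p}[p]_x\Phi=x^{h-p}[p]_{x^q}$. So $N_h=p-1$.

Finally, $R_{\varphi-1-e}(x)=x^{\varphi-1}R_e(1/x)$, which gives $N_{p+q-h}=N_h$. Therefore
\begin{equation}\label{sumR}
\sum_{e\bmod pq}|R_e|=\varphi+(q-p+1)(p-1)-2(p-1)+2\sum_{h=1}^{p-1}(2ab-h).
\end{equation}
As $h$ runs from $1$ to $p-1$, so does $a$, in some order, and $h\equiv aq\pmod p$. We have
\begin{gather*}
pab=qa(p-a)+ah,\qquad \sum a(p-a)=\tfrac16p(p^2-1),\\
\sum ah=p^2\bigl(\ds(q,p)+\tfrac14(p-1)\bigr).
\end{gather*}
So the last sum in \eqref{sumR} equals $\frac13q(p^2-1)+2p\,\ds(q,p)$, and \eqref{sumR} reduces to \eqref{S}.
\end{proof}

\subsection{Case 2: $s>p$}

\begin{lemma}\label{L2}
If $s>p$, then $\wt(U_s)\ge(3p+1)/4$.
\end{lemma}

\begin{proof}
Let $V(\zeta)=U_s$. Then
\begin{equation}\label{mixed}
V(x)(1-x^{ps})(1-x^{qs})\equiv[p]_x(1-x^q)(1-x^s)\pmod{x^{pq}-1}.
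\end{equation}
Indeed, the two sides agree at $\zeta$ by \eqref{U}, hence at its conjugates, and both vanish at all $p$th and $q$th roots of unity. Since $s<pq/2$, the right side has degree $p+q+s-1<pq$. It equals
\[
[p]_x-x^q[p]_x-x^s[p]_x+x^{q+s}[p]_x.
\]
As $q,s>p$, the first and last blocks do not overlap any other. As $q\ne s$, the two middle blocks contribute at least $p+1$ terms. So \eqref{mixed} gives $4|V|\ge3p+1$.
\end{proof}

\subsection{Case 3: $1<s<p$}
Here the right side of \eqref{mixed} has at most $4s$ terms, and we need a different argument. Each class modulo $pq$ is uniquely of the form $Xqs+Yps$ with $X\in\Z/p\Z$ and $Y\in\Z/q\Z$. We accordingly regard elements of $\Q[x]/(x^{pq}-1)$ as matrices, with rows indexed by $X$ and columns by $Y$. A matrix that depends only on $X$, or only on $Y$, vanishes at $\zeta$. Such matrices span a space of dimension $p+q-1=pq-\varphi(pq)$, so they span the whole kernel of evaluation at $\zeta$.

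Choose $1\le a<p/2$ and $1\le b<q/2$ with $as\equiv\pm1\pmod p$ and $bs\equiv\pm1\pmod q$. By \eqref{U}, the number $U_s$ differs by a factor $\pm\zeta^i$ from the value at $\zeta$ of
\[
V_0=[s]_x[a]_{x^{qs}}[b]_{x^{ps}}.
\]
Let $(\xi,\eta)$ be the coordinates of the class $1$; both are nonzero. Let $f_j$ be the indicator function of $j\xi+\{0,\dots,a-1\}$ in $\Z/p\Z$, and $g_j$ that of $j\eta+\{0,\dots,b-1\}$ in $\Z/q\Z$. Then
\[
V_0(X,Y)=\sum_{0\le j<s}f_j(X)g_j(Y).
\]

Suppose that $V(\zeta)=V_0(\zeta)$ and $|V|<p$. Then $V$ has a zero row $X_0$ and a zero column $Y_0$. The expression
\[
V(X,Y)-V(X_0,Y)-V(X,Y_0)+V(X_0,Y_0)
\]
does not change when $V$ is replaced by $V_0$. Hence
\begin{equation}\label{V}
V(X,Y)=\sum_{0\le j<s}\bigl(f_j(X)-f_j(X_0)\bigr)\bigl(g_j(Y)-g_j(Y_0)\bigr).
\end{equation}
We attach to row $X$ the binary word $w(X)=(f_j(X))_{0\le j<s}$, and to column $Y$ the word $w'(Y)=(g_j(Y))_{0\le j<s}$.

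\begin{lemma}\label{Lrow}
Let $V$ be as above.
\begin{enumerate}[leftmargin=*, label=\emph{(\alph*)}]
\item Row $X$ is zero if and only if $w(X)=w(X_0)$.
\item Suppose that $w(X_0)$ is not constant and that row $X$ has exactly one nonzero entry. Then the nonzero entries of $w(X)-w(X_0)$ are all equal, and $q<2s$.
\end{enumerate}
The same statements hold for columns, with $w'$, $Y_0$, $p$ in place of $w$, $X_0$, $q$.
\end{lemma}

\begin{proof}
Regard a row as an element of $\Q[y]/(y^q-1)$. Write $(\ep_j)=w(X)-w(X_0)$ and $E=\sum_j\ep_jy^{j\eta}$. The coefficients of $E$ are $\ep_0,\dots,\ep_{s-1}$ and $q-s>0$ further zeros. By \eqref{V}, row $X$ is congruent to $E\cdot[b]_y$ modulo $[q]_y$. Also
\begin{equation}\label{inv}
[b]_y[s]_{y^b}=[bs]_y\equiv1\ \text{or}\ -y^{-1}\pmod{[q]_y}.
\end{equation}
If the row is zero, \eqref{inv} shows that $E$ is a multiple of $[q]_y$. Its coefficients are then all equal, so $E=0$. The converse is clear from \eqref{V}, and (a) follows.

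If the row has one nonzero entry, \eqref{inv} gives $E\equiv cy^h[s]_{y^b}\pmod{[q]_y}$ for some $h$ and some $c\ne0$. So the coefficients of $E$ take exactly two values, with multiplicities $s$ and $q-s$. One of these values is $0$. Hence the nonzero $\ep_j$ are equal, and their number is $s$ or $q-s$. This number is less than $s$, for otherwise $w(X_0)$ would be constant. Thus $q-s<s$, which proves (b).

Since $s<p$, the same proof applies to columns.
\end{proof}

\begin{lemma}\label{L3}
If $1<s<p$, then $\wt(U_s)\ge\max(p-1,3)$.
\end{lemma}

\begin{proof}
It suffices to bound $|V|$ for $V$ as above. Suppose first that $w(X_0)$ and $w'(Y_0)$ are both constant. Then all nonzero summands in \eqref{V} have the same sign, so there is no cancellation. The support of $V$ is a union of $s$ rectangles $(I+j\xi)\times(J+j\eta)$, where $I$ is nonempty and $J$ has $b$ or $q-b$ elements. At least $s$ rows meet this union, and each of them meets it in at least $b$ places. So $|V|\ge sb$. But $sb>1$ and $sb\equiv\pm1\pmod q$, whence $|V|\ge q-1>p$.

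Now suppose that one of the two words is not constant. If it is $w(X_0)$, put $(L,L')=(p,q)$. Otherwise transpose all the notation and put $(L,L')=(q,p)$. In either case $V$ has $L$ rows of length $L'$, and $w(X_0)=(w_0,\dots,w_{s-1})$ is not constant. Let $z$ be the number of zero rows. We shall use the relation
\begin{equation}\label{shift}
f_j(X+d\xi)=f_{j-d}(X)\qquad(0\le d\le j<s).
\end{equation}

Assume that the word $(w_j)$ is not monotone, and let $X$ be a zero row. By Lemma~\ref{Lrow}(a) and \eqref{shift}, the entries of $w(X+\xi)-w(X_0)$ include $w_{j-1}-w_j$ for $1\le j<s$. So they include both $1$ and $-1$. By Lemma~\ref{Lrow}, row $X+\xi$ has at least two nonzero entries. Thus at least $z$ of the $L-z$ nonzero rows have two or more nonzero entries, and $|V|\ge L\ge p$.

Assume finally that $(w_j)$ is monotone, with its only change between positions $j_0-1$ and $j_0$. If rows $X$ and $X+d\xi$ were both zero, with $1\le d<s$, then \eqref{shift} would give $w_j=w_{j-d}$ for $d\le j<s$. This fails at $j=\max(j_0,d)$. So zero rows are at least $s$ steps of $\xi$ apart, and $z\le L/s$.

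If $L'>2s$, each nonzero row has at least two nonzero entries by Lemma~\ref{Lrow}(b), and $|V|\ge2(L-z)\ge L\ge p$. If $L'<2s$ and $p\ge5$, then $s>p/2$, and
\[
|V|\ge L(1-1/s)>p-2.
\]
So $|V|\ge p-1$. If $L'<2s$ and $p=3$, then $s=2$, $L'=3$ and $L=q\ge5$. So $|V|\ge q/2$, and hence $|V|\ge3$. As $L'$ is odd, there are no other cases.
\end{proof}

\subsection{Completion}
Parts (ii) and (iii) follow from \eqref{wt} and Lemmas~\ref{L2} and \ref{L3}. For part (i), recall that $\deg F_j<\varphi$.

If $r=\kappa pq+1$, then $U_r=1$, and \eqref{F} gives $F_j=R_{-j}$. For $0\le j<r$, the index $-j$ meets each class modulo $pq$ exactly $\kappa$ times, except for one extra occurrence of the class $0$. Here $|R_0|=1$.

If $r=\kappa pq-1$, then $U_r=-\zeta^{p+q-1}$, and \eqref{F} gives $F_j=-R_{j+1-p-q}$. Each class now occurs $\kappa$ times, except that $-p-q\equiv\varphi-1$ occurs once less. Here $|R_{\varphi-1}|=1$.

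In both cases Lemma~\ref{L1} gives the stated value.

\section{Proofs of Theorems~\ref{Tlarge} and \ref{Tfree}}

In this section $K=2^k$, and implied constants depend only on $k$. Both proofs use the fact that multiplication by a polynomial with $O(1)$ terms increases the number of terms by at most a bounded factor.

\subsection{Proof of Theorem~\ref{Tlarge}}
Write $P=P(n)$, $n=mP$ and $X_0=\min(P,m/P)$. We must show that $\theta(n)^2\gg P^2X_0$. Put $B=2^K$ and $C=4B^{k+1}$. Since $\theta(n)\ge P$, we may assume that $X_0>C^{K+1}$.

The number $m$ has fewer than $K$ divisors. So there is an $X$ with $X_0/C^K\le X\le X_0/C$ such that $m$ has no divisor in $(X,CX]$. We shall prove that
\begin{equation}\label{two}
\theta(n)\gg P\,|1/\Phi_m|_X\quad\text{and}\quad\theta(n)\gg P\,|\Phi_m|_X.
\end{equation}
Multiplying these bounds and applying Lemma~\ref{Lrec} then gives the theorem.

Let $u\in\{1,P\}$, and put
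\[
f(x)=\prod_{e\mid m,\ e\le X}(1-x^e)^{\mu(n/ue)}.
\]
In degrees at most $X$, this series agrees with $1/\Phi_m$ if $u=1$, and with $\Phi_m$ if $u=P$. So both bounds in \eqref{two} say that $\theta(n)\gg P|f|_X$. For each factor $1-x^e$ in the denominator of $f$, multiply $f$ by $1-x^{e'}$, where $e'$ is the least multiple of $e$ exceeding $X$. The result is a polynomial $g$ with
\[
\deg g\le KX\quad\text{and}\quad|g|\ge|f|_X.
\]

In \eqref{prod}, the factors with $d=m$ and $d=n$ give $[P]_{x^m}$. Those with $d=ue$, where $e\mid m$ and $e\le X$, give $f(x^u)$. Let $\CE$ be the set of the remaining $d\in\CN(n)$. For any integers $1\le c_d\le B$, the polynomial
\[
[P]_{x^m}\,g(x^u)\prod_{d\in\CE}(1-x^{c_dd})
\]
is the product of $\Phi_n$ and a polynomial with $O(1)$ terms. For any polynomial $G$, the class of $[P]_{x^m}G$ modulo $x^n-1$ has exactly $P$ times as many terms as the class of $G$ modulo $x^m-1$. Choose $v\ge1$ with $uv\equiv1\pmod m$. The substitution $x\mapsto x^v$ permutes the monomials modulo $x^m-1$. It follows that
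\begin{equation}\label{H}
\theta(n)\gg P|H|,\qquad H=g(x)\prod_{d\in\CE}(1-x^{c_dvd})\bmod(x^m-1).
\end{equation}
We shall choose the $c_d$ so that a copy of $g$ survives in $H$.

Let $l$ be the product of the prime factors of $m$ that are at most $B$, and let $M=m/l$. Then $C\ge4Bl$ and $B\ge2K$, so
\begin{equation}\label{sizes}
BPX\le Bm/C\le M/4\quad\text{and}\quad 2KX<CX/l\le P.
\end{equation}
We claim that
\begin{equation}\label{far}
\|cvd\|_M>2KX\qquad(d\in\CE,\ M\nmid d,\ 1\le c\le B).
\end{equation}
Write $d=e$ or $d=Pe$ with $e\mid m$, and let $w=\|cvd\|_M$. Since $cv$ is prime to $M$, the number $w$ is a positive multiple of $\gcd(e,M)$. Hence $w\ge e/l$, which proves \eqref{far} when $e>CX$.

Otherwise $e\le X$, and $d\ne ue$ by the definition of $\CE$. If $u=1$, then $d=Pe$, and \eqref{sizes} gives $w=cPe\ge P>2KX$. If $u=P$, then $d=e$ and $Pw\equiv\pm ce\pmod M$. In this case $w\le2KX$ would imply $Pw+ce\le M/2$, by \eqref{sizes}, and hence $Pw=ce$. This is impossible, because $P>B$ and $P\nmid e$. The claim is proved.

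Put $c_d=1$ for the $d\in\CE$ divisible by $M$, and let $T$ be the product of the corresponding factors in \eqref{H}. Then $T$ is a polynomial in $x^M$. No $d\in\CE$ is divisible by $m$, so $T$ does not vanish at a primitive $m$th root of unity. Thus $T\ne0$ modulo $x^m-1$. Since $\deg g<M$, the class of $gT$ modulo $x^m-1$ has at least $|g|$ terms. All its exponents lie in $[0,KX]$ modulo $M$.

Choose the other $c_d$ one at a time, so that every nonempty subset sum $\sigma$ of the corresponding numbers $c_dvd$ satisfies $\|\sigma\|_M>KX$. This can be done. At each step there are fewer than $B$ earlier subset sums, including the empty one, and by \eqref{far} each of them rules out at most one value of $c_d$.

With this choice $H$ is $gT$ plus a sum of terms $\pm x^\sigma gT$, none of which has an exponent in $[0,KX]$ modulo $M$. Hence $|H|\ge|g|\ge|f|_X$, and \eqref{H} gives \eqref{two}.

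\subsection{Proof of Theorem~\ref{Tfree}}
Write $\CN=\CN(n)$, and let $\mathbf e_d$, for $d\in\CN$, be the standard basis of $\Z^{\CN}$. We first specify $B$. For each set $\Omega\subseteq\{-1,0,1\}^{\CN}$ and each $\mathbf e_d$ in its linear span, fix an integer relation
\begin{equation}\label{span}
b\,\mathbf e_d=\sum_{\mathbf v\in\Omega}a_{\mathbf v}\mathbf v,\qquad b\ge1.
\end{equation}
Let $B\ge8$ be an upper bound for $b$ and $\sum|a_{\mathbf v}|$ in these finitely many relations. Since $\CN$ has $2^{k-1}$ elements, $B$ can be taken to depend only on $k$.

Let $(d_i,\lambda_i)$, $1\le i\le j$, be the given system. Deleting the pairs with $\lambda_i<3$ preserves freeness and lowers the volume by at most a bounded factor. So we may assume that $j\ge1$ and that all $\lambda_i\ge3$.

Put $l=n/N$ and $g_i=ld_i\in\CD(n)$, and let $\omega$ be a primitive $l$th root of unity. Let $F(x)$ be the product of $\Phi_n(\omega x)$ and the binomials $1-\omega^dx^d$ for all $d\in\CD(n)$ other than the $g_i$. Then $|F|\ll\theta(n)$, and
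\begin{equation}\label{W}
F(x)\prod_{i=1}^j(1-x^{g_i})=W(x),\qquad W(x)=\prod_{d\in\CN}(1-\omega^dx^d).
\end{equation}
For $\mathbf v\in\Z^{\CN}$ put $\sigma(\mathbf v)=\sum_dv_d\,d$. Expanding the product, we have
\[
W(x)=\sum_{\mathbf a\in\{0,1\}^{\CN}}\gamma(\mathbf a)\,x^{\sigma(\mathbf a)},\qquad\gamma(\mathbf a)=\prod_{d\in\CN}(-\omega^d)^{a_d}.
\]
We shall find an isolated group of these monomials whose coefficients have nonzero sum.

For $\tau>0$ put
\begin{align*}
\CP(\tau)&=\Bigl\{\sum c_ig_i:\ c_i\in\Z,\ |c_i|\le\tau\lambda_i\Bigr\},\\
\Omega(\tau)&=\bigl\{\mathbf v\in\{-1,0,1\}^{\CN}:\ \sigma(\mathbf v)\in\CP(\tau)\bigr\}.
\end{align*}
The sets $\Omega(\tau)$ increase with $\tau$ and have at most $3^K$ elements. So we can fix $\tau=2^{-i}/B$, with $1\le i\le3^K+1$, such that $\Omega(\tau)=\Omega(2\tau)$. Because $\CP(\tau)+\CP(\tau)\subseteq\CP(2\tau)$, the condition $\mathbf a-\mathbf a'\in\Omega(\tau)$ defines an equivalence relation on $\{0,1\}^{\CN}$.

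If $d\in\CN$ and $\omega^d=1$, then $\mathbf e_d$ is not in the span of $\Omega(\tau)$. For otherwise, applying $\sigma$ to \eqref{span} would give $bd\in\CP(B\tau)\subseteq\CP(1)$. As $d/l\in\CN(N)$, this would be a nontrivial solution of \eqref{rel}. So there is a real linear form $\psi$ that vanishes on $\Omega(\tau)$ and has $\psi(\mathbf e_d)\ne0$ whenever $\omega^d=1$. Then
\[
\sum_{\mathbf a}\gamma(\mathbf a)\exp\psi(\mathbf a)=\prod_{d\in\CN}\bigl(1-\omega^d\exp\psi(\mathbf e_d)\bigr)\ne0.
\]
The form $\psi$ is constant on each equivalence class. Hence there is a class on which the sum $\Gamma$ of the $\gamma(\mathbf a)$ is nonzero. Let $\mathbf a_0$ be a member of it.

Put $h_i=\lfloor\tau\lambda_i\rfloor$. Since $4h_i+2\le\lambda_i$, freeness with $b=0$ shows that the integers
\begin{equation}\label{pts}
\sigma(\mathbf a_0)+\sum c_ig_i,\qquad|c_i|\le2h_i+1,
\end{equation}
are distinct. Choose any integers $L_i$ with $h_i\le L_i\le2h_i$, and sum the coefficients of $W$ over the exponents \eqref{pts} with $|c_i|\le L_i$ for all $i$. These exponents include $\sigma(\mathbf a_0)+\CP(\tau)$ and lie in $\sigma(\mathbf a_0)+\CP(2\tau)$. By the choice of $\tau$, the sum is $\Gamma$.

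By \eqref{W}, the same sum telescopes to a signed sum of the coefficients of $F$ at the exponents \eqref{pts} with $c_i\in\{L_i,-L_i-1\}$ for all $i$. As $\Gamma\ne0$, one of these coefficients is nonzero. Different choices of $(L_1,\dots,L_j)$ give disjoint sets of such exponents. Therefore
\[
\theta(n)\gg|F|\ge\prod_{i=1}^j(h_i+1)\ge\tau^j\prod_{i=1}^j\lambda_i\gg\Lambda,
\]
and the proof is complete.

\end{document}
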